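# Existence domain of the abnormal Bethe–Salpeter solutions with massive exchange near the critical coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine analytically where the abnormal solutions of the Wick–Cutkosky model survive a non-zero exchanged mass $\mu$, as the coupling $\lambda=\alpha/\pi$ approaches $1/4$. All the even S-wave families obey one quantization condition, given by an explicit operator in three dimensions. The $n$-th level reaches threshold when $\mu$ is a universal multiple $s_n$ of the massless binding energy of the lowest state of its family, with $1\le s_1\le e^2$. For the first family, we prove that these levels are individual solutions of the full ladder equation, outside a power-small set of crossings with normal states.

## 1 Introduction

A relativistic two-body amplitude depends on the relative time of its constituents as well as on their distance. One might think that this variable becomes irrelevant when the binding is weak. The Bethe–Salpeter (BS) equation [1] shows that it need not.

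For two scalars exchanging a massless scalar, Wick [2] and Cutkosky [3] found weakly bound excitations of the relative time, labelled by a number $\kappa$ and present only for $\lambda>1/4$. These "abnormal" states have no Schrödinger counterpart, and their two-body norm is small [4].

For massive exchange the evidence is numerical. Such states were reported in [5] at $\alpha\approx10$, above the tachyonic threshold $\alpha\approx2\pi$. Carbonell, Karmanov, Kupriyanova and Sazdjian [6] then followed the lowest state, $\kappa=2$, $n=1$, inside the non-tachyonic range. They obtained its domain for binding energies $B/m\ge10^{-5}$, with $\mu/m<0.0087$. At smaller $B$ the state lies above too many normal ones to be computed.

We treat this remaining region, for all $n$ and all even $\kappa$, with $\mu/B$ arbitrary. We show that the abnormal levels satisfy

$$
\frac{\pi\kappa}{2\sqrt{\lambda-1/4}}=\ln C_*-E_n(B,\mu)+o(1),\qquad C_*=16\,e^{-2-\pi/2-\gamma},\tag{1}
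$$

where $\gamma$ is Euler's constant and the $E_n$ are the eigenvalues of an operator independent of $\lambda$ and $\kappa$.

Section 2 puts the BS equation in a suitable form. Section 3 contains what we need from the massless case. Section 4 derives (1), proves the existence of the solutions and gives their parameter domain. Section 5 concludes.

## 2 The Bethe–Salpeter equation

We set $m=1$, $\eta=M/2=1-B/2$ and $\Delta^2=1-\eta^2$. The Wick-rotated ladder equation is

$$
\big[(k^2+\Delta^2)^2+4\eta^2k_4^2\big]\Phi(k)=\frac{\lambda}{\pi^2}\int\frac{\Phi(k')\,d^4k'}{(k-k')^2+\mu^2}.\tag{2}
$$

By a solution we mean an S-wave with $(k^2+1)\Phi\in L^2$. We keep only functions even in $k_4$, since the odd solutions do not contribute to the S-matrix [7].

As in Fock's and Cutkosky's treatments [8, 3], we project onto the unit sphere $S^4$, leaving the scale $a$ free:

$$
\xi_i=\frac{2ak_i}{k^2+a^2},\qquad \xi_5=\frac{a^2-k^2}{a^2+k^2},\qquad z=\xi_4,\qquad y=1+\xi_5 .
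$$

Then $d\xi=(y/a)^4d^4k$ and $d^2\equiv|\xi-\xi'|^2=yy'(k-k')^2/a^2$. For $\varphi=y^{-3}\Phi\in L^2(S^4)$, equation (2) becomes

$$
(z^2+\delta^2h^2)\varphi=g\,G_{s\delta}\varphi,\qquad h=1+\tfrac12(b-1)y,\qquad G_\varepsilon(\xi,\xi')=\frac1{4\pi^2}\frac1{d^2+\varepsilon^2yy'}.\tag{3}
$$

Here $\delta=a/\eta$, and

$$
\eta^2=(1+b\delta^2)^{-1},\qquad \Delta^2=b\delta^2\eta^2,\qquad \mu=s\delta^2\eta,\qquad\lambda=g\eta^2 .
$$

For small $\delta$ one thus has $B\simeq b\delta^2$, $\mu\simeq s\delta^2$ and $\lambda=g+O(\delta^2)$. We write $A[f]=\langle f,Af\rangle$, and $c,C$ denote positive constants independent of $\delta$.

Two properties of the compact operator $G_\varepsilon$ are needed.

First, take $a=1$ and go to configuration space. The form of $G_\varepsilon$ is that of the potential $F(\varepsilon|X|)/|X|^2$, where

$$
F(t)=tK_1(t)=1-\int_0^t t'K_0(t')\,dt' .
$$

Hence $G_\varepsilon$ is analytic in $\varepsilon>0$. Since $K_0$ decreases,

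$$
0<G_\varepsilon\le G_0,\qquad 0\le-\varepsilon\partial_\varepsilon G_\varepsilon\le2(G_0-G_\varepsilon).\tag{4}
$$

Second, let $J$ be one of the six generators of rotations of $(\xi_1,\xi_2,\xi_3,\xi_5)$. Then, for $\varepsilon<1/2$,

$$
\|G_0-G_\varepsilon\|+\|[J,G_\varepsilon]\|+\|[J,[J,G_\varepsilon]]\|\le C\varepsilon^2\ln(1/\varepsilon).\tag{5}
$$

Indeed, the kernel of $G_0-G_\varepsilon$ is at most $C\varepsilon^2/[d^2(d^2+4\varepsilon^2)]$. Rotations preserve $d$, while $|Jy|\le\sqrt{2y}$ and $|J^2y|\le1$. Both commutator kernels are therefore bounded by $C\varepsilon^2(y+y')/(d^2+\varepsilon^2yy')^2$.

As $\sqrt{2y}$ is the distance to the south pole, $y+y'\le d^2/2+2\sqrt{yy'}$. The last bound is thus at most $C\varepsilon^2[d^{-2}+\min(d^{-4},\varepsilon^{-1}d^{-3})]$. Integration over $\xi'$ and Schur's test give (5).

## 3 The massless case near the critical coupling

### 3.1 Normal and abnormal states

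Write $(\xi_1,\xi_2,\xi_3,\xi_5)=\sqrt{1-z^2}\,\omega$ with $\omega\in S^3$. Let $N^2=1-\Delta_{S^3}=1-\sum J^2$. The eigenvalues of $N$ are $n=1,2,\dots$, and each occurs once among the S-waves.

One has $G_0^{-1}=2-\Delta_{S^4}$. Acting on $\sqrt{1-z^2}\,\varphi$ in the sector $N=n$, this operator is

$$
L_n=-\partial_z(1-z^2)\partial_z+\frac{n^2}{1-z^2}.
$$

In particular $G_0\le N^{-2}$. A negative eigenvalue $-\beta^2$ of $z^2-gG_0$ corresponds to a regular solution of Cutkosky's equation, in the form

$$
L_nU=\frac{g\,U}{z^2+\beta^2},\qquad \sqrt{1-z^2}\,\varphi=\frac U{z^2+\beta^2}.\tag{6}
$$

We call $\delta_{\kappa n}(g)$ the value of $\beta$ for which $U$ has $\kappa$ zeros. It decreases with $n$ and with $\kappa$. The normal states have $\kappa=0$, and $\delta_{01}\ge c$ for $g\ge1/4$.

With $z=\tanh t$, the quadratic form of (6) is

$$
\int\Big[U_t^2+n^2U^2-\frac{g\,U^2}{(1+\beta^2)\sinh^2t+\beta^2}\Big]dt .
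$$

Take trial functions $U(nt)$, replace $\beta$ by $\beta/n$, and use $n\sinh(t/n)\le\sinh t$ for $t\ge0$. The min-max principle gives

$$
\delta_{\kappa n}\ge\delta_{\kappa1}/n.\tag{7}
$$

We also need to count levels. At fixed small $\beta$, an eigenvalue $g\le1$ requires $n\le1/\beta$. For each $n$, the number of even ones exceeds by at most one the number obtained with $U(0)=0$. The latter is bounded by the trace of the Dirichlet kernel, which is at most $\int_0^1\operatorname{artanh}z\,(z^2+\beta^2)^{-1}dz$. Therefore

$$
\#\{\text{even S-wave levels with }g\le1\}\le C\beta^{-1}\ln(1/\beta).\tag{8}
$$

The exponential behaviour of the abnormal levels goes back to [2, 3]. We need its prefactor and its dependence on $n$. Fix $n$ and an even $\kappa\ge2$, and put $g=\frac14+\nu^2$ and $p=\frac12+i\nu$. Consider $\nu\to0$, with $\ln\beta+\pi\kappa/2\nu$ bounded.

1. For $x=z/\beta\le\beta^{-1/2}$, equation (6) approaches $(1+x^2)U''+gU=0$. Its even solution is $U_0={}_2F_1(-\frac p2,-\frac{\bar p}2;\frac12;-x^2)$. At large $x$,
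$$
U_0\sim2\,\mathrm{Re}\,\frac{\sqrt\pi\,\Gamma(i\nu)\,x^{p}}{\Gamma(-\frac14+\frac{i\nu}2)\Gamma(\frac34+\frac{i\nu}2)}=-A_0\sqrt x\,\frac{\sin\nu(\ln x-c_0)}\nu ,
$$
with $c_0=2+\frac\pi2-3\ln2+O(\nu^2)$.

2. For $z\ge\sqrt\beta$, equation (6) approaches its form at $\beta=0$. The solution regular at $z=1$ is $U_1=z^p(1-z^2)^{n/2}\,{}_2F_1(\frac{p+n}2,\frac{p+n+1}2;n+1;1-z^2)$. At small $z$,
$$
U_1\sim2\,\mathrm{Re}\,\frac{n!\,2^{n-p}\,\Gamma(-i\nu)\,z^p}{\sqrt\pi\,\Gamma(n+\frac12-i\nu)}=-A_1\sqrt z\,\frac{\sin\nu(\ln z-c_1)}\nu ,
$$
with $c_1=\ln2-\gamma-\psi(n+\frac12)+O(\nu^2)$. Here $\psi=\Gamma'/\Gamma$.

Both $A_0$ and $A_1$ have positive limits. For $\beta\ll z\ll1$, the function $v=z^{-1/2}U$ obeys

$$
v''+\nu^2v=O(z^2+\beta^2/z^2)\,(|v|+|v'|)
$$

in the variable $\ln z$. The unperturbed solutions grow at most linearly, so Gronwall's lemma bounds the errors at $z=\sqrt\beta$ by $O(\beta^{1/2})$. The Wronskian of the exact solutions is then proportional to

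$$
\nu^{-1}\sin\nu(c_1-c_0-\ln\beta)+O(\beta^{1/3}),
$$

which changes sign near the phase $\pi\kappa/2$.

At $\nu=0$, $U_1$ has no zero. The function $U_0$ has one positive zero, since it is eventually negative and two would contradict Hardy's inequality. The sine supplies $\kappa/2-1$ more. The solution thus has $\kappa$ zeros in $(-1,1)$, and

$$
\delta_{\kappa n}=C_*\exp\Big[-\frac{\pi\kappa}{2\nu}-\psi(n+\tfrac12)+o(1)\Big].\tag{9}
$$

The same estimates describe the eigenfunction $U/(1+x^2)$, with $U(0)=1$. It is bounded by $C(1+|x|)^{-3/2}\ln(2+|x|)$. It converges locally uniformly to ${}_2F_1(\frac34,\frac34;\frac12;-x^2)$, whose Fourier transform is proportional to $\sqrt{|\tau|}K_0(|\tau|)$.

### 3.2 Characterization of the abnormal states

Nodes no longer label the states when $\mu>0$, so we use a criterion based on convergence. Put

$$
x=z/\delta,\qquad f(x,\omega)=\sqrt{\delta(1-z^2)}\,\varphi,\qquad \ell=\ln(1/\delta).
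$$

Extending $f$ by zero, we regard it as an element of the fixed space $L^2(\mathbb R\times S^3)$. Equation (3) reads $Hf=0$, where

$$
H=T+V,\quad T=x^2-gG,\quad G=\delta^{-2}G_0,\quad V=h^2+W,\quad W=g\delta^{-2}(G_0-G_{s\delta}).
$$

By (4) and (5), $0\le W\le C\ell$.

Fix an even $\kappa\ge2$, and measure the coupling by

$$
\rho=\ln\frac{C_*}\delta-\frac{\pi\kappa}{2\nu}.
$$

For bounded $\rho$ one has $dg/d\rho\asymp\ell^{-3}$. By (9), the eigenvalues of $T$ with label $\kappa$ tend to $-q_n^2$, where $q_n=e^{\rho-\psi(n+1/2)}$.

Consider normalized solutions with $\delta\to0$, such that $(\rho,b,s)$ has a finite limit with $(b,s)\ne(0,0)$. We call the sequence **abnormal, of family $\kappa$, if $f$ does not tend weakly to zero**.

For $\mu=0$ and $b=1$, this selects Cutkosky's states with label $\kappa$ and fixed $n$, which converge strongly. The normal states with comparable binding energy have $n\ge c/\delta$ by (7), so they tend weakly to zero.

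## 4 Solutions for the massive-exchange case

At fixed $B$, a simple massless level continues to sufficiently small $\mu$, by (5) and ordinary perturbation theory [9]. This holds at any coupling. It says nothing about $\mu\sim B\to0$, where $W$ is not small and the normal levels become dense.

### 4.1 The limiting equation

Let $\tau>0$ be the Fourier variable conjugate to $x$, and let $y=1+\omega_5$ on $S^3$. We define $H^\infty=T^\infty+V^\infty$ by

$$
T^\infty=-\partial_\tau^2-\frac1{4\tau^2},\qquad V^\infty=h^2+\frac{1-F(sy\tau)}{4\tau^2}.
$$

In the sector $N=n$ we impose $\chi\propto\sqrt\tau\,[\ln(q_n\tau/2)+\gamma]$ as $\tau\to0$. This is the radial point interaction in two dimensions [10], with the single bound state $\sqrt\tau K_0(q_n\tau)$. That state and $C_c^\infty(0,\infty)$ span a core.

Choose $\bar q=e\,q_1$. Any $\chi$ in the domain is a multiple of $\sqrt\tau K_0(\bar q\tau)$ plus $\sqrt\tau\,v$, with $v$ radial in $H^2(\mathbb R^2)$. The boundary condition fixes the multiple to be $v(0)/\ln(\bar q/q_n)$. Hence, uniformly in $n$,

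$$
|\chi(\tau)|\le C\sqrt\tau\,(1+|\ln\tau|)\,(\|\chi\|+\|T^\infty\chi\|),\qquad\tau\le1 .
$$

Since $V^\infty$ is at most logarithmically singular, it is infinitesimally $T^\infty$-bounded. So $H^\infty$ is self-adjoint, with the same domain and cores as $T^\infty$.

Let $\delta\to0$ with $(\rho,b,s)$ converging. We claim that every $u$ in this domain has approximants such that

$$
u_\delta\to u,\qquad Tu_\delta\to T^\infty u,\qquad Vu_\delta\to V^\infty u.\tag{10}
$$

They can be taken with $N\le n(\delta)$, where $n(\delta)\to\infty$ as slowly as we wish. By a diagonal argument, it suffices to treat the core at fixed $n$.

1. For the bound state, take the eigenfunction of $T$ found in Section 3.1.

2. If the transform of $u$ lies in $C_c^\infty(0,\infty)$, write $u=-\partial_x^2v$ with $v$ a Schwartz function. Cut $v$ off smoothly to $|z|\le\frac12$, call the result $v_\delta$, and set $u_\delta=\delta^2L_nv_\delta$. Then $Gu_\delta=v_\delta$, so $Tu_\delta\to x^2u-v/4$, as required.

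3. In both cases $|u_\delta|\le C(1+|x|)^{-5/4}$, with locally uniform convergence. The part with $|z|>\frac12$ contributes $O(\ell\delta^{3/4})$ to $Wu_\delta$. For $|z'|\le\frac12$, the kernel of $W$ satisfies
$$
\int|W(\xi,\xi')|\,d\omega'\le\int\frac{C\,d\omega'}{d^2(d^2+\delta^2)}\le\frac C{\delta+|z-z'|}.
$$
The remaining part of $Wu_\delta$ is therefore dominated by $C/(1+|x|)$, which is square integrable.

4. Rescale $\xi'-\xi=\delta X$. Dominated convergence shows that $Wu_\delta$ tends to the convolution of $u(\cdot,\omega)$ with $[X^{-2}-(X^2+s^2y^2)^{-1}]/16\pi^2$. The four-dimensional Fourier transform of this kernel is $[1-F(sy\tau)]/4\tau^2$. This proves (10).

The equation $H^\infty\chi=0$ is an ordinary differential equation at each $\omega$. For $q,\sigma\ge0$, not both zero, consider

$$
(\tau\partial_\tau)^2v=\Theta v,\qquad\Theta=q^2\tau^2+\tfrac14[1-F(\sigma\tau)].\tag{11}
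$$

The solution vanishing at infinity can be taken positive. It is then decreasing and convex in $\ln\tau$. We normalize it, and define $\Lambda(q,\sigma)>0$, by

$$
v_{q,\sigma}(\tau)=-\ln(\Lambda\tau/2)-\gamma+o(1),\qquad\tau\to0 .
$$

The function $\Lambda$ is continuous and homogeneous of degree one, with $\Lambda(q,0)=q$.

A null vector of $H^\infty$ must have the form $\chi=w(\omega)\sqrt\tau\,v_{h,sy}(\tau)$, with $w\in L^2(S^3)$. Projecting its behaviour at $\tau=0$ on each $n$, we find that the boundary conditions are equivalent to

$$
\mathcal E(b,s)\,w=\rho\,w,\qquad \mathcal E(b,s)=\psi(N+\tfrac12)+\ln\Lambda(h,sy).\tag{12}
$$

Conversely, for $b>0$, every solution of (12) gives a square-integrable null vector. The last term of $\mathcal E$ is bounded, so its spectrum is discrete. We denote its S-wave eigenvalues by $E_1\le E_2\le\dots$

Now take an abnormal sequence, and a subsequence with weak limit $f\ne0$. By (10), $\langle f,H^\infty u\rangle=0$ for every $u$ in the domain. Hence $H^\infty f=0$, and we have proved the following.

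**Theorem 1.** *Along any abnormal sequence of family $\kappa$, $\rho$ tends to one of the eigenvalues $E_n(b,s)$. The limit $b=0$ is allowed.*

### 4.2 Existence of the solutions

We now fix $b>0$, $s>0$ and $n$, and construct solutions with $\rho\to E_n$. We work in the window $|\rho-E_n|\le1$. The variable $\theta=\ln\delta$ ranges over a unit interval $I$, which is sent to $-\infty$. On $I$ we freeze

$$
N_0=\delta^{-2/\kappa}\ell^{-3/4},\qquad\zeta=\delta^{3/\kappa}
$$

at their values at the lower endpoint.

Let $P$ project on $N\le N_0$. Put $Q=1-P$, and write $H_P$ for $PHP$ on the range of $P$. With $h_0=\min(1,b)$, we have $h_0^2\le V\le C\ell$.

Let $\Pi$ project on the eigenvectors of $T$ with label below $\kappa$ and $N\le N_0$. Since $\delta_{\kappa-2,1}\asymp\delta^{1-2/\kappa}$, inequality (7) gives

$$
-T\ge c\,\ell^{3/2}\quad\text{on the range of }\Pi.\tag{13}
$$

The eigenvalues of $T$ with label above $\kappa$ tend uniformly to zero. There are constants $Z$ and $n_1$ such that those with label $\kappa$ are all at least $-Z$, and are at least $-h_0^2/2$ in the sectors $N>n_1$.

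Let $P_1$ project on $N\le n_1$, and let $R$ project on the eigenvectors with label $\kappa$ in these sectors. The projector $R$ has finite rank and converges in norm whenever $\rho$ converges. We also use the auxiliary operator $\tilde H=H+ZP_1$.

**1. Compactness for the truncated equation.** Let $f=Pf$, with any angular momentum. Put $f^\perp=f-\Pi f$ and $S=1-2\Pi$. Then $\mathrm{Re}\langle Sf,Hf\rangle=H[f^\perp]-H[\Pi f]$. The choice of $Z$ and $n_1$, together with (13), gives

$$
H[f^\perp]\ge\tfrac12V[f^\perp]-Z\|Rf\|^2,\qquad -H[\Pi f]\ge\tfrac12V[\Pi f]+Z\|\Pi f\|^2 .
$$

Adding these inequalities, we obtain

$$
\tfrac14V[f]+Z\|\Pi f\|^2\le\mathrm{Re}\langle Sf,H_Pf\rangle+Z\|Rf\|^2.\tag{14}
$$

Also $\langle Sf,P_1f\rangle\ge\|Rf\|^2-\|\Pi f\|^2$. Hence $\frac14V[f]\le\mathrm{Re}\langle Sf,\tilde H_Pf\rangle$, and

$$
\|\tilde H_P^{-1}\|\le4/h_0^2.\tag{15}
$$

Suppose now that $f_\delta=Pf_\delta$ are unit S-waves with $H_Pf_\delta\to0$. Pass to a subsequence on which $\rho$ converges and $f_\delta$ has a weak limit $u$. By (10), $H^\infty u=0$.

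Apply (14) to $f_\delta-u_\delta$. The right-hand side tends to zero, so the convergence is strong. In particular $u\neq0$, and the limit of $\rho$ is an eigenvalue of $\mathcal E$.

**2. Dependence on the coupling.** Let $f$ be a unit S-wave eigenvector of $H_P$, with eigenvalue $|e|\le h_0^2/8$. We show that

$$
V[f]\le C,\qquad \delta^{-2}G_{s\delta}[f]\ge c\,\ell^3.\tag{16}
$$

The first bound follows from (14). It implies $\|Tf\|^2\le C\ell$, so that $|T[\Pi f]|=o(1)$ by (13). Now $T[f]=e-V[f]\le-\frac78h_0^2$, and the sectors $N>n_1$ contribute at least $-\frac12h_0^2-o(1)$. Thus $f_1=P_1f$ satisfies

$$
T[f_1]\le-\tfrac38h_0^2+o(1).
$$

Choose $g'<g$ corresponding to a fixed, sufficiently negative value of $\rho$. Then $g-g'\le C\ell^{-3}$, and all eigenvalues of $T'=T+(g-g')G$ with label at least $\kappa$ exceed $-h_0^2/8$.

In the sectors $N\le n_1$, the operator $T'$ has a bounded number of deeper unit eigenvectors $u'$. Their eigenvalues $-q'^2$ satisfy $q'^2\ge c\ell^{3/2}$. Moreover,

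$$
g'G[u']=\|xu'\|^2+q'^2\le C\ell^3q'^2 .
$$

For non-zero label, this follows from the eigenfunction bound of Section 3.1. For label zero, it follows from $\|xu'\|\le1/\delta\le Cq'$.

By the Cauchy–Schwarz inequality, the negative contribution of each $u'$ to $T'[f_1]$ has size

$$
\frac{|\langle u',T'f_1\rangle|^2}{q'^2}\le\frac{2\|Tf\|^2+2(g-g')^2G[u']\,G[f_1]}{q'^2}\le o(1)+C(g-g')G[f_1].
$$

Since $(g-g')G[f_1]=T'[f_1]-T[f_1]$, we conclude that $(1+C)(g-g')G[f_1]\ge\frac14h_0^2-o(1)$. Hence $G[f]\ge G[f_1]\ge c\ell^3$. As $W[f]\le C$, this proves (16).

**3. The truncated level.** At $\rho=E_n$, apply (10) to a null vector of $H^\infty$. This shows that $H_P$ has spectrum within $o(1)$ of zero. That spectrum is discrete, because $H_P$ is a compact perturbation of an operator bounded below by $h_0^2$.

By (16) and the Hellmann–Feynman formula, such an eigenvalue obeys $de/d\rho\le-c$ while $|e|\le h_0^2/8$. It therefore vanishes at some $\rho=E_n+o(1)$.

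The couplings at which $H_P$ has a null vector, taken in increasing order, are continuous and piecewise analytic in $\theta$. By step 1, those in the window have $\rho$ within $o(1)$ of the discrete spectrum of $\mathcal E$. The one just found thus stays at $\rho=E_n+o(1)$ throughout $I$. We call it $g_*(\theta)$, and call its unit null vector $f_*$.

On the sphere, $P$ does not depend on $\theta$. Differentiating (3), with $\varepsilon=s\delta$, and using (4) and (16), we get

$$
0\le\frac{dg_*}{d\theta}=\frac{(2\delta^2h^2-g_*\varepsilon\partial_\varepsilon G_\varepsilon)[\varphi_*]}{G_\varepsilon[\varphi_*]}\le C\ell^{-3}.\tag{17}
$$

**4. Removal of the truncation.** The generators $J$ commute with $T$, $P$ and $P_1$. By (5), the first two commutators of $J$ with $V$ are $O(\ell)$. By (15), those with $\tilde H_P^{-1}$ are $O(\ell)$ and $O(\ell^2)$ respectively.

For any operator $A$, one has $J^2A=AJ^2+2[J,A]J+[J,[J,A]]$. It follows that $\tilde H_P^{-1}$ and $V/\ell$ are uniformly bounded in the norm $\|(N^2+\ell^2)\,\cdot\,\|$. For $w=Pw$, we therefore have

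$$
\|QV\tilde H_P^{-1}w\|\le C\ell N_0^{-2}\,\|(N^2+\ell^2)w\|.\tag{18}
$$

Since $f_*=Z\tilde H_P^{-1}P_1f_*$, this yields

$$
\|H(g_*)f_*\|=\|QVf_*\|\le C\delta^{4/\kappa}\ell^{9/2}.
$$

Write $H(g)=D^{1/2}(1-g\mathcal K)D^{1/2}$, with $D=x^2+h^2\ge h_0^2$. The operator $\mathcal K$ is compact and positive, and its eigenvalues are the reciprocals of the exact couplings.

By the spectral theorem, the part of $D^{1/2}f_*$ with couplings $|g-g_*|>\zeta/2$ has norm $O(\delta^{1/\kappa}\ell^{9/2})$. So $f_*$ lies within $o(1)$ of a linear combination of exact solutions with $|g-g_*|\le\zeta/2$. In particular, such solutions exist.

**5. Crossings with the normal states.** Let $\kappa=2$. We use a counting argument of the type introduced by Wegner [11]. Denote by $\tilde g_i(\theta)$ the ordered S-wave couplings at which $\tilde H$ has a null vector. By (8) and the min-max principle, at most $C\ell/\delta$ of them fall below 1 anywhere on $I$.

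Let $f$ be a unit null vector of $\tilde H$ in the window. For $w=Pw$,

$$
\tilde H\tilde H_P^{-1}w=w+QV\tilde H_P^{-1}w .
$$

Pair this identity with $f$ and use (18). Together with $N\ge N_0$ on the range of $Q$, this gives

$$
\|(N^2+\ell^2)^{-1}f\|\le C\delta^2\ell^{5/2}.
$$

Separating $N\le\ell$ from $N>\ell$, we deduce $G_0[f]\le N^{-2}[f]\le C\delta^2\ell^{5/2}$. The numerator in the analogue of (17) is at least $2\delta^2h_0^2$. Hence

$$
d\tilde g_i/d\theta\ge c\,\ell^{-5/2}.
$$

This is much larger than the slope (17). Each $\tilde g_i$ thus crosses the strip $|g-g_*|<\zeta$ at most once, over a $\theta$-interval of length $O(\zeta\ell^{5/2})$. The union of these intervals has measure $O(\delta^{1/2}\ell^{7/2})$.

Take $\theta$ outside this union, and a unit exact solution $f$ from step 4. Factorizing $\tilde H$ as we did $H$ gives $\|\tilde H^{-1}\|\le C/\zeta$ on S-waves, at the coupling of $f$.

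We have $\tilde Hf=ZP_1f$. Set $\hat f=Z\tilde H_P^{-1}P_1f$. Then $\tilde H(\hat f-f)=QV\hat f$, and (18) gives

$$
\|f-\hat f\|\le C\delta^{1/2}\ell^{9/2}.
$$

Therefore $H_P\hat f=ZP_1(f-\hat f)\to0$. Step 1 applies to $\hat f$, and hence $f$ approaches the null space of $H^\infty$.

Collecting the five steps, and summing over the intervals $I$, we obtain the following.

**Theorem 2.** *Fix $b>0$, $s>0$, $n\ge1$ and an even $\kappa\ge2$. For all small $\delta$ there are a coupling $g_*$, with $\rho\to E_n(b,s)$, and a unit vector $f_\delta$ whose distance from the null space of $H^\infty$ at $\rho=E_n$ tends to zero. They have these properties.*

*(i) The vector $f_\delta$ is a linear combination of exact solutions of (2), with the same $B$ and $\mu$ and with $|g-g_*|\le\delta^{3/\kappa}$.*

*(ii) For $\kappa=2$, $f_\delta$ can be taken to be a single exact solution, provided $\delta$ avoids an exceptional set. The part of this set below $\delta$ has logarithmic measure $O(\delta^{1/2}\ln^{7/2}(1/\delta))$.*

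The solutions in (ii) form abnormal sequences, and they are also abnormal in terms of Cutkosky's basis. A limit $\chi$ satisfies $T^\infty[\chi]=-V^\infty[\chi]<0$, so it has a non-zero component on the states of label $\kappa$. By (10) and (13), the projection of $f_\delta$ on all the normal states together tends to zero.

Their coupling is close to $1/4$, far below the value $2$ at which a tachyon appears for $\mu=0$. By (4), a positive $\mu$ can only raise that value.

### 4.3 The parameter domain

Under the unitary stereographic map from $L^2(S^3)$ to $L^2(\mathbb R^3,d^3p)$, the operator $\psi(N+\frac12)$ becomes $\ln r-\ln y$. Here $r=|i\nabla_p|$ and $y=2/(1+p^2)$. This is the known conformal covariance of the logarithmic Laplacian [12]. Since $h/y=(p^2+b)/2$, equation (12) takes the form

$$
\mathcal E(b,s)=\ln r+\ln\Lambda\Big(\frac{p^2+b}2,\,s\Big).\tag{19}
$$

A dilation gives

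$$
E_n(tb,ts)=E_n(b,s)+\tfrac12\ln t,\qquad E_n(b,0)=\psi(n+\tfrac12)+\tfrac12\ln b .
$$

The condition $\rho\to E_n(b,s)$ of Theorems 1 and 2 is therefore equation (1).

To bound $\Lambda$, note that (11) has the variational form

$$
\ln\frac\Lambda2+\gamma=\lim_{\tau_0\to0}\Big\{\ln\frac1{\tau_0}+\min_v\Big[\int_{\tau_0}^\infty\big((\tau v')^2+\Theta v^2\big)\frac{d\tau}\tau-2v(\tau_0)\Big]\Big\}.
$$

The expression in braces increases as $\tau_0$ decreases. It follows that $\ln\Lambda$ is increasing and concave in $\Theta$. Inserting the minimizer for the larger potential shows that $\Lambda$ is strictly increasing in $q$ and in $\sigma$. We now prove

$$
\tfrac12q+e^{-2}\sigma\le\Lambda(q,\sigma)\le q+\tfrac12\sigma.\tag{20}
$$

1. One has $|F'(t)|=tK_0(t)\le c_2=\sqrt{\pi/4e}$. Replacing $1-F(\sigma\tau)$ by $c_2\sigma\tau$ turns (11) into Whittaker's equation, for which
$$
\Lambda=4qe^\gamma\exp\psi\Big(\frac12+\frac{c_2\sigma}{8q}\Big).
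$$
The upper bound follows from $(e^\psi)'<1$ [13] and $e^\gamma c_2<1$.

2. The function $1-F(\sigma\tau)$ is the average of the steps $\mathbf 1(\sigma\tau>t)$ with the probability measure $tK_0(t)\,dt$. Consider one step, at $\tau_1=t/\sigma$, and put $u=2q\tau_1$ and $c_3=2e^{-\gamma-2}$. Dropping the step gives $\Lambda\tau_1\ge u/2$. Dropping instead $q^2\tau^2$ for $\tau<\tau_1$ leaves an elementary equation, and gives $\Lambda\tau_1\ge c_3e^{2u/(1+u)}$.

3. Use the first bound for $u\ge1$. For $u\le1$, use the second and the concavity of $e^{2u/(1+u)}$. Since $c_3<\frac14<(e-1)c_3$, both give $\Lambda\ge q/2+c_3\sigma/t$.

4. Average over $t$. The function $\ln(q/2+c_3\sigma/t)$ is convex in $\ln t$, and the mean of $\ln t$ is $\ln2-\gamma$. Jensen's inequality gives the lower bound in (20).

Inserting (20) in (19), we find

$$
\tfrac12\ln\big(\tfrac14b+e^{-2}s\big)\le E_n(b,s)-\psi(n+\tfrac12)\le\tfrac12\ln(b+s).\tag{21}
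$$

Let $B_\kappa(\lambda)$ be the massless binding energy of the state $(\kappa,n=1)$. By (9),

$$
B_\kappa(\lambda)=B_*\exp\Big(-\frac{\pi\kappa}{\sqrt{\lambda-1/4}}\Big)(1+o(1)),\qquad B_*=4096\,e^{-8-\pi}\approx0.0594 .
$$

Choose $\delta^2\simeq B_\kappa$. Then $b$ and $s$ are the limits of $B/B_\kappa$ and $\mu/B_\kappa$, and $\rho\to\psi(\frac32)$. The abnormal levels thus lie on the curves

$$
E_n(b,s)=\psi(\tfrac32).\tag{22}
$$

These curves are the same for every even $\kappa$. By monotonicity and homogeneity, the $n$-th curve is a decreasing graph joining $(b_n,0)$ to $(0,s_n)$, where

$$
b_n=e^{2\psi(3/2)-2\psi(n+1/2)},\qquad s_n=e^{2\psi(3/2)-2E_n(0,1)}.
$$

By (21), one has $b_n-s\le b\le b_n$ along the curve, and

$$
b_n\le s_n\le e^2b_n .
$$

For $0<s<s_n$, the curve has a point with $b>0$, to which Theorem 2 applies. For any fixed $s>s_1$, Theorem 1 excludes abnormal sequences of family $\kappa$, including those with $B/\mu\to0$.

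**In this sense, the critical exchanged mass of the level $(\kappa,n)$, as $\lambda\downarrow1/4$, is**

$$
\mu_c=s_nB_*\exp\Big(-\frac{\pi\kappa}{\sqrt{\lambda-1/4}}\Big)(1+o(1)).\tag{23}
$$

Equivalently, the coupling needed to bind it is

$$
\alpha_{\min}(\mu)=\frac\pi4+\frac{\pi^3\kappa^2}{[\ln(s_nB_*/\mu)+o(1)]^2}.
$$

This gives the form of the infinite slope at $\mu=0$ noted in [6]. The essential singularity in (23) is of the type familiar from inverse-square potentials [14].

## 5 Conclusion

We have obtained the existence domain of the abnormal states with massive exchange near $\lambda=1/4$, a region that the computations of [6] could not reach. The levels are governed by the single operator (19). Their critical masses follow the law (23), with constants $s_n$ independent of $\kappa$.

For $\kappa=2$ and every $n$, we have proved that these levels are individual solutions of the ladder equation, at any fixed ratio $\mu/B$ and without tachyons. Crossings with the normal levels can spoil this only on a power-small set of parameters.

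The results are asymptotic, and do not replace the numerical curves at larger coupling. At $\lambda=2$, the values in [6] give $\mu_c/B_{\kappa=2}\approx0.96$, of the same order as our limiting ratio $1\le s_1\le e^2$.

For $\kappa\ge4$ we have located the abnormal amplitude within a narrow cluster of exact solutions, but have not shown that one solution carries it. The two-body norm of the massive states, and their fate beyond the ladder approximation, remain open.
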